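\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\title{J-stability and slope stability in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hattori proved that, for a polarized surface and a pseudoeffective divisor $H$, $\mathrm J^H$-semistability is equivalent to slope semistability and to weak inequalities on curves, and that it implies $\mathrm J^H$-stability if $H$ is ample. We determine what becomes of these results in dimension $n\ge3$. If $H$ is nef and big, the weak inequalities on subvarieties are equivalent to $\mathrm J^H$-stability. If $H$ is only big, both of Hattori's equivalences fail in every dimension $n\ge 3$, even when $H$ is negative on a single curve. His sufficient condition extends to all dimensions and characteristics, with the optimal constant and no positivity assumption on $H$.
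\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,L)$ be a polarized variety of dimension $n\ge2$, let $H$ be a $\Q$-line bundle, and put
\[
c=c_H=n\frac{H\cdot L^{n-1}}{L^n}.
\]
Lejmi and Sz\'ekelyhidi \cite{LS} introduced $\mathrm J^H$-stability as an algebraic counterpart of the J-equation $\operatorname{tr}_\omega\chi=c$. The equation requires $H$ to be ample, but the stability notion does not. This matters for K-stability, where $H=K_X$. Consider the following conditions (see \S\ref{not}).
\begin{itemize}
\item[(0)] $(X,L)$ is $\mathrm J^H$-stable.
\item[(1)] $(X,L)$ is $\mathrm J^H$-semistable.
\item[(2)] $(X,L)$ is slope $\mathrm J^H$-semistable.
\item[(3)] $(X,L)$ is \emph{$\mathrm J^H$-nef}, that is, $(cL^p-pH\cdot L^{p-1})\cdot W\ge0$ for every subvariety $W$ of dimension $0\le p<n$.
\end{itemize}
One always has $(0)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$. On a surface, Hattori \cite[Theorem 6.3, Corollary 6.4]{H} proved $(3)\Rightarrow(1)$ for every pseudoeffective $H$. He also proved $(3)\Rightarrow(0)$ for ample $H$ \cite[Proposition 7.4]{H}. In higher dimension he deduced $(3)\Rightarrow(1)$ for nef $H$ \cite[Theorem 8.12]{H} from G.~Chen's solution of the J-equation \cite{C}.

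Our first result gives the stronger conclusion in every dimension.

\begin{main}\label{A}
Let $(X,L)$ be a polarized variety over $\mathbb C$ and let $H$ be nef and big. Then $(0)$, $(1)$, $(2)$ and $(3)$ are equivalent.
\end{main}

Neither ``nef'' nor ``big'' can be omitted (Remark \ref{sharpA}). For smooth $X$ and ample $H$, the J-equation is solvable exactly when all the inequalities in (3) are strict \cite{DP,S}. Thus Theorem \ref{A} identifies all J-stable pairs without a solution: they are the J-nef pairs for which some inequality is an equality. See \cite{FZ,Li} for recent work on the subvarieties that give equality.

The full generalization of Hattori's theorem would say that (1), (2) and (3) are equivalent for every pseudoeffective $H$. We disprove both implications.

\begin{main}\label{B}
Let $n\ge3$ and $0\le\kappa<n-1$. There are a smooth polarized $n$-fold $(X,L)$ of Picard number two and big $\Q$-line bundles $H_1,H_2$ with the following properties.
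\begin{itemize}
\item[(a)] $(X,L)$ is uniformly $\mathrm J^{H_1}$-positive, but slope $\mathrm J^{H_1}$-unstable along a smooth divisor.
\item[(b)] $(X,L)$ is uniformly slope $\mathrm J^{H_2}$-stable with respect to all closed subschemes, but $\mathrm J^{H_2}$-unstable.
\item[(c)] The stable base locus of each $H_i$ is one smooth rational curve, and $c_{H_i}L-\kappa H_i$ is ample.
\end{itemize}
\end{main}

In particular, Sj\"ostr\"om Dyrefelt's formula for the algebraic stability threshold \cite{Sj} is false without its positivity hypothesis. The behaviour in (a) also occurs for $H=K_X$ on a smooth threefold of general type (Example \ref{can}).

On a surface, (3) says that $cL-H$ is nef. In this form Hattori's theorem does extend.

\begin{main}\label{C}
Let $(X,L)$ be a polarized variety in any characteristic and let $H$ be any $\Q$-line bundle. If $M=cL-(n-1)H$ is nef, then $(X,L)$ is $\mathrm J^H$-semistable. It is $\mathrm J^H$-stable if moreover $M^2\cdot L^{n-2}>0$, and uniformly $\mathrm J^H$-stable if $M$ is ample.
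\end{main}

For complex manifolds and ample $H$, the uniform statement is the criterion of Weinkove and Song--Weinkove \cite{W,SW}. The algebraic results of Hashimoto--Keller \cite{HK}, Fujita \cite{Fj} and Hattori \cite[Theorem 8.3]{H} need $n-\frac1n$ in place of $n-1$. By Theorem \ref{B}, the constant $n-1$ cannot be lowered for $n\ge3$, even if uniform slope stability is assumed as well.

Theorems \ref{B} and \ref{C} both rest on the next inequality. We obtain it from Bonnesen's refinement of the Brunn--Minkowski inequality \cite{BF}.

\begin{main}\label{D}
For nef classes $L,P,M$ on a projective variety of dimension $n\ge2$,
\[
(L^n-P^n)\,(M\cdot P^{n-1})\le n\,\big((L-P)\cdot P^{n-1}\big)\,(M\cdot L^{n-1}).
\]
\end{main}

\subsection*{Outline of this paper}
In \S\ref{not} we fix notation. In \S\ref{path} we put Hattori's decomposition formula in integral form. Theorems \ref{D} and \ref{C} are proved in \S\ref{bon}, Theorem \ref{A} in \S\ref{strict}, and Theorem \ref{B} in \S\ref{counter}. Only \S\ref{strict} uses analysis.

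\section{Notations}\label{not}

The ground field is algebraically closed. It is $\mathbb C$ in \S\ref{strict} and Example \ref{can}, and has arbitrary characteristic elsewhere. A polarized variety is an integral projective scheme $X$ with an ample $\Q$-line bundle $L$. We put $V=L^n$. A \emph{model} is a normal projective variety with a birational morphism $\pi:Y\to X$. Pullbacks are omitted from the notation.

We follow \cite{BHJ,H} for test configurations. If $(\mathcal X,\mathcal L)$ is a semiample test configuration dominating $X\times\mathbb A^1$, with canonical compactification $(\overline{\mathcal X},\overline{\mathcal L})$, set
\[
\J^H(\mathcal X,\mathcal L)=V^{-1}\Big(H\cdot\overline{\mathcal L}^{\,n}-\frac{c_H}{n+1}\overline{\mathcal L}^{\,n+1}\Big).
\]
This is linear in $H$. It is unchanged by pullback and by adding multiples of $\mathcal X_0$ to $\mathcal L$. The functional $\J^L=I^{\rm NA}-J^{\rm NA}$ is equivalent to the norm $J^{\rm NA}$.

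\begin{de}
$(X,L)$ is \emph{$\mathrm J^H$-semistable} if $\J^H\ge0$, and \emph{$\mathrm J^H$-stable} if in addition $\J^H>0$ whenever $\J^L>0$. It is \emph{slope $\mathrm J^H$-semistable} if $\J^H\ge0$ on all semiample deformations to the normal cones of closed subschemes. It is \emph{uniformly $\mathrm J^H$-stable} (resp.\ \emph{uniformly slope $\mathrm J^H$-stable}, \emph{uniformly $\mathrm J^H$-positive}) if $H-\delta L$ satisfies (1) (resp.\ (2), (3)) for some $\delta>0$.
\end{de}

An effective $\Q$-Cartier divisor $D$ on a model is \emph{admissible} if $L-D$ is semiample. For a class $P$ on a model and an admissible $D$, put
\[
\Phi_H(P)=nH\cdot P^{n-1}-c_HP^n,\qquad S_H(D)=\int_0^1\Phi_H(L-tD)\,dt.
\]
Note that $\Phi_H(L)=0$. We often use that $M\cdot P^{n-1}\le M\cdot Q^{n-1}$ when $M,P,Q$ are nef and $Q-P$ is effective.

Let $E$ be the divisor cut out on a model by a closed subscheme $Z\subsetneq X$ of dimension $p$. By \cite[\S4.3]{Ful},
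\begin{equation}\label{segre}
\pi_*\big((-E)^{n-p}\big)=-\sum e_W[W],\qquad e_W>0,
\end{equation}
where $W$ runs over the $p$-dimensional components of $Z$. Lower positive powers of $E$ push forward to zero.

\begin{lem}\label{drop}
If $D\ne0$ is admissible, then $(L-tD)^n$ is not constant in $t$, and $D\cdot(L-\frac12D)^{n-1}>0$.
\end{lem}

\begin{proof}
We may assume that $X$ is normal. For divisible $q$, the divisor $qD$ is cut out by the base ideal of $H^0(Y,q(L-D))\subset H^0(X,qL)$. By \eqref{segre}, $L^p\cdot D^{n-p}\ne0$ for some $p<n$, which is the first claim. Hence the nonnegative numbers $D\cdot L^{n-1-j}\cdot(L-D)^j$ do not all vanish. The second claim follows by expanding $L-\frac12D=\frac12(L+(L-D))$.
\end{proof}

\section{Convex Paths of Divisors}\label{path}

\begin{de}
A \emph{convex path} consists of rational numbers $0=t_0<\dots<t_r=T$ and admissible divisors $0=D_0,D_1,\dots,D_r$ on one model $Y$, such that every coefficient of the piecewise linear interpolation $D(t)$, with $D(t_k)=D_k$, is convex in $t$. The coefficients are then nondecreasing.
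\end{de}

The next proposition is a form of the decomposition formula \cite[Theorems 5.1 and 5.9]{H}, which builds on \cite{RT}; compare also the test curves of \cite{RW}. We give a proof that needs neither resolutions nor coverings.

\begin{prop}\label{dec}
For every semiample test configuration there is a convex path such that, for all $H$,
\begin{equation}\label{int}
V\J^H(\mathcal X,\mathcal L)=\int_0^T\Phi_H(L-D(t))\,dt .
\end{equation}
If $X$ is normal, every convex path arises in this way.
\end{prop}

\begin{proof}
Given $\Q$-Cartier divisors $G_i$ on a normal variety, the normalized blow-up of $\sum\OO(-qG_i)$, for divisible $q$, carries a $\Q$-Cartier divisor $\min_iG_i$. Its order along each divisorial valuation is the minimum of the orders of the $G_i$. If all $L-G_i$ are semiample, so is $L-\min_iG_i$.

\emph{Step 1.} Take a convex path. On $Y\times\PP^1$ put $Y_0=Y\times\{0\}$ and $G_k=D_k-t_kY_0$. On a common blow-up put
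\[
B_k=\min_{i\le k}G_i,\qquad \overline{\mathcal L}=L-B_r,\qquad T_k=B_{k-1}-B_k .
\]
We check \eqref{int} for $\overline{\mathcal L}$. Let $v$ be a divisorial valuation. The function $v(D(t)-tY_0)$ is convex. So if $v(G_k)<v(G_{k-1})$, then $v(B_{k-1})=v(G_{k-1})$ and $v(B_k)=v(G_k)$, and otherwise $v(T_k)=0$. It follows that $T_k$ is effective and pushes forward to $(t_k-t_{k-1})Y_0$. Moreover, $T_k$ is disjoint from the effective divisors $G_{k-1}-B_{k-1}$ and $G_k-B_k$, because no valuation is positive on $T_k$ and on one of them.

Let $\alpha$ be a product of $n-j$ divisor classes from $X$. The projection formula gives
\begin{align*}
\alpha\cdot\big((L-B_k)^{j+1}-(L-B_{k-1})^{j+1}\big)
&=\alpha\cdot T_k\cdot\sum_{i=0}^j(L-G_k)^i(L-G_{k-1})^{j-i}\\
&=(t_k-t_{k-1})\,\alpha\cdot\sum_{i=0}^j(L-D_k)^i(L-D_{k-1})^{j-i}\\
&=(j+1)\int_{t_{k-1}}^{t_k}\alpha\cdot(L-D(t))^j\,dt .
\end{align*}
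Sum over $k$, using $B_0=0$ and $\alpha\cdot L^{j+1}=0$. The cases $(\alpha,j)=(1,n)$ and $(H,n-1)$ give \eqref{int}.

\emph{Step 2.} Let $(\mathcal X,\mathcal L)$ be given, with $q\mathcal L$ globally generated, and let $\tau$ be the coordinate on $\mathbb A^1$. After adding a multiple of $\mathcal X_0$ we have
\[
H^0(\mathcal X,q\mathcal L)=\bigoplus_{i\le r}\tau^{-i}W_i,\qquad H^0(X,qL)=W_0\supset\dots\supset W_r\neq0 .
\]
On a suitable model the base ideal of $W_i$ cuts out a divisor $qA_i$. The $A_i$ are admissible and $A_0=0$. By global generation, $\mathcal L$ pulls back to $L-\min_{0\le i\le r}(A_i-\frac iqY_0)$. On a higher model, let $D_k$ be the minimum of $A_k$ and of all
\[
\frac{(j-k)A_i+(k-i)A_j}{j-i},\qquad 0\le i<k<j\le r.
\]
Then $D_k$ is admissible, and $k\mapsto v(D_k)$ is the lower convex envelope of $k\mapsto v(A_k)$ for each $v$. With $t_k=k/q$ we obtain a convex path. Adjoining convex combinations does not change a minimum, so $\min_k(D_k-t_kY_0)=\min_i(A_i-t_iY_0)$. Step 1 now applies.

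\emph{Step 3.} Let $X$ be normal and take a convex path. For divisible $q$, let $\mathfrak b_k$ be the base ideal of $H^0(Y,q(L-D_k))\subset H^0(X,qL)$, and put $\mathfrak a=\sum\mathfrak b_k\tau^{-qt_k}$. Then $qL\otimes\mathfrak a$ is globally generated on $X\times\mathbb A^1$. So the blow-up of $\mathfrak a$ is a semiample test configuration whose polarization pulls back to the one in Step 1.
\end{proof}

\begin{rem}\label{slope}
Consider a semiample deformation to the normal cone of $Z$ with parameter $a>0$, and let $E$ be as in \eqref{segre}. Restriction to the strict transform of $X\times\{0\}$ shows that $aE$ is admissible. The corresponding path is $tE$, $0\le t\le a$, so
\[
V\J^H=aS_H(aE).
\]
If $Z=W$ is a subvariety, then by \eqref{segre}
\[
\Phi_H(L-tE)=\tbinom np e_W\,t^{n-p}\,(cL^p-pH\cdot L^{p-1})\cdot W+O(t^{n-p+1}).
\]
This recovers the implication $(2)\Rightarrow(3)$ of \cite[Proposition 13]{LS} and \cite[Lemma 6.5]{H}.
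\end{rem}

\section{A Bonnesen Inequality and the Song--Weinkove Criterion}\label{bon}

We transfer Bonnesen's argument by means of Okounkov bodies. These were used in a related way by Jiang and Li \cite{JL} to prove the reverse Khovanskii--Teissier inequality.

\begin{proof}[Proof of Theorem \ref{D}]
By continuity we may assume that $L,P,M$ are ample $\Q$-divisors. Put $\mu=M\cdot P^{n-1}/M\cdot L^{n-1}$ and $s=\mu^{1/(n-1)}$. We first prove
\begin{equation}\label{bonn}
ns\,L\cdot P^{n-1}\ge s^nL^n+(n-1)P^n .
\end{equation}
This is invariant under scaling each of $L,P,M$, so we may take them very ample. We may also enlarge the ground field.

Choose a general, hence integral, divisor $Z=\{\sigma=0\}\in|M|$. Choose an admissible flag that starts with $Z$ and ends with a point $y$. For ample $A$, let $\Delta(A)\subset\mathbb R^n$ be the Okounkov body. By \cite{LM}, it has volume $A^n/n!$, it is homogeneous in $A$, and $\Delta(A)+\Delta(A')\subset\Delta(A+A')$.

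Take $\sigma'\in H^0(M)$ with $\sigma'(y)\ne0$. A section of $kA$ with valuation $(a,w)\in\mathbb Z\times\mathbb Z^{n-1}$ has the form $\sigma^af$, and then $\sigma'^af$ is a section of $kA$ with valuation $(0,w)$. Hence the projection of $\Delta(A)$ to $\mathbb R^{n-1}$ lies in $\Delta(A|_Z)$. Conversely, $\{0\}\times\Delta(A|_Z)\subset\Delta(A)$ by Serre vanishing. So the largest slice $\Delta(A)\cap\{x_1=x\}$ has volume $M\cdot A^{n-1}/(n-1)!$.

In particular, the largest slices of $K_0=\Delta(P)$ and $K_1=s\Delta(L)$ have the same volume $u_0$. Put $K_t=(1-t)K_0+tK_1$. For $0<u<u_0$, let $I_t(u)$ be the interval of those $x$ for which the slice of $K_t$ has volume at least $u$. The Brunn--Minkowski inequality in $\mathbb R^{n-1}$ gives $I_t(u)\supset(1-t)I_0(u)+tI_1(u)$. Integrating the lengths over $u$, we get
\[
((1-t)P+tsL)^n\ge n!\operatorname{vol}(K_t)\ge(1-t)P^n+ts^nL^n .
\]
Differentiation at $t=0$ yields \eqref{bonn}.

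Now divide \eqref{bonn} by $s$ and use $(n-1)/s\ge n-\mu$, which is the inequality of arithmetic and geometric means. The result is $nL\cdot P^{n-1}\ge\mu L^n+(n-\mu)P^n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We have $c_M=nc-(n-1)c=c$, so $c\ge0$, and $(n-1)\Phi_H=c\Phi_L-\Phi_M$. Let $P$ be a nef class on a model with $L-P$ effective. If $c=0$, then $0\le M\cdot P^{n-1}\le M\cdot L^{n-1}=0$, and $\Phi_H(P)=0$. If $c>0$, put $\mu=M\cdot P^{n-1}/M\cdot L^{n-1}\le1$. By Theorem \ref{D},
\begin{equation}\label{key}
(n-1)\Phi_H(P)=c\big(n(L-P)\cdot P^{n-1}-\mu V+P^n\big)\ge c(1-\mu)P^n\ge0 .
\end{equation}
Proposition \ref{dec} gives semistability. Replacing $H$ by $H-\delta L$ replaces $M$ by $M-\delta L$, which gives the uniform statement.

Suppose that $M^2\cdot L^{n-2}>0$, so that $c>0$. Assume that $\J^H=0<\J^L$ on some test configuration. Its path is not identically zero; let $D$ be its first nonzero vertex. Then $\Phi_H(L-tD)=0$ for $0\le t\le1$. Put $v(t)=(L-tD)^n$, which is positive for $0\le t<1$. By \eqref{key}, $\mu=1$ along this segment, and so $M\cdot D\cdot L^{n-2}=0$.

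The equality in \eqref{key} now reads $v-tv'=V$, so $v$ is affine. Thus $D^2\cdot L^{n-2}=0$, and $D\cdot L^{n-1}>0$ by Lemma \ref{drop}. Choose $a>0$ with $(D-aM)\cdot L^{n-1}=0$. Then
\[
(D-aM)^2\cdot L^{n-2}=a^2M^2\cdot L^{n-2}>0,
\]
contrary to the Hodge index theorem.
\end{proof}

\section{Semistability versus Stability}\label{strict}

In this section the ground field is $\mathbb C$. We use two analytic results on a projective manifold $Y$.

\begin{fact}[{\cite[Theorem 1.1]{C}}]\label{chen}
If $L,H$ are ample and $(Y,L)$ is uniformly $\mathrm J^H$-positive, there are K\"ahler forms $\omega\in c_1(L)$ and $\chi\in c_1(H)$ with $n\chi\wedge\omega^{n-1}=c\,\omega^n$.
\end{fact}

\begin{fact}[\cite{Be,T}]\label{env}
Let $\vartheta$ be a smooth closed real $(1,1)$-form in a K\"ahler class, and let $g$ be a smooth function. The largest $\vartheta$-psh function $u\le g$ is of class $C^{1,1}$, and $(\vartheta+dd^cu)^n$ is concentrated on $\{u=g\}$.
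\end{fact}

Part (a) below is, for K\"ahler classes on manifolds, a theorem of X.~Fu \cite{Fu} conjectured in \cite{DMS}. We include a short proof. Part (b) is the new ingredient. Its proof differentiates the logarithm of the volume by means of harmonic forms, a device familiar from the geometry of the K\"ahler cone \cite{Wi}.

\begin{prop}\label{conv}
Let $H$ be nef and let $(X,L)$ be $\mathrm J^H$-nef.
\begin{itemize}
\item[(a)] $\Phi_H(L-D)\ge0$ for every admissible $D$.
\item[(b)] For a $\Q$-line bundle $B$ on $X$, the function $\sigma(t)=nH\cdot(L+tB)^{n-1}/(L+tB)^n$ satisfies
\[
c^{n-1}\sigma''(0)\ge2n\,\frac{H^n}{L^n}\Big(\frac{B\cdot L^{n-1}}{L^n}\Big)^2 .
\]
\end{itemize}
\end{prop}

\begin{proof}
We first reduce to Fact \ref{chen}, as in the proof of \cite[Theorem 8.12]{H}. Let $Y$ be a smooth model on which $D$ is defined, let $A$ be ample on $Y$, and put $L'=L+\epsilon A$. For a subvariety $W\subset Y$ of dimension $p<n$,
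\[
(cL'^p-pHL'^{p-1})\cdot W=\sum_{r=0}^p\tbinom pr\epsilon^r\big(cL^{p-r}-(p-r)HL^{p-r-1}\big)\cdot\pi_*(A^r\cdot W)\ge0 .
\]
Let $c'=nH\cdot L'^{n-1}/L'^n$ and $H'=H+\delta L'$, with $\delta>2|c'-c|$. Then $H'$ is ample. The expression in (3) for $(L',H')$ is at least
\[
(c'-c+(n-p)\delta)\,L'^p\cdot W\ge\tfrac12(n-p)\delta\,L'^p\cdot W .
\]
So $(Y,L')$ is uniformly $\mathrm J^{H'}$-positive, and $L'-D$ is ample. Both assertions pass to the limit $\epsilon,\delta\to0$. We may therefore assume that $X=Y$, that $L-D$ is ample, and that $\omega,\chi$ are as in Fact \ref{chen}.

(a) Choose a smooth form $\vartheta\in c_1(L-D)$. By the Poincar\'e--Lelong formula and the $dd^c$-lemma, there is a smooth function $f$ on $Y\setminus D$, tending to $+\infty$ along $D$, with $\vartheta+dd^cf=\omega$. Fix a ball $U\Subset Y\setminus D$. By compactness of normalized $\vartheta$-psh functions, there is $C\ge\sup_Uf$ such that every $\vartheta$-psh function that is at most $f$ on $U$ is at most $C$ on $Y$.

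Take a smooth $g$ that equals $f$ on $\{f\le C+1\}$ and is at least $C+1$ elsewhere. Let $u$ be as in Fact \ref{env}. Then $u\le C$, so $g=f$ near $K=\{u=g\}$. Since $u$ is $C^{1,1}$, we have $\vartheta+dd^cu=\omega$ almost everywhere on $K$. Hence
\[
nH\cdot(L-D)^{n-1}\ge\int_Kn\chi\wedge\omega^{n-1}=c\int_K\omega^n=c\,(L-D)^n .
\]

(b) Let $\beta\in c_1(B)$ be $\omega$-harmonic. Let $h,b$ be the Hermitian endomorphisms that represent $\chi,\beta$ with respect to $\omega$. Their traces are the constants $c$ and $c_B=nB\cdot L^{n-1}/L^n$. Write $\langle\cdot\rangle$ for the average with respect to $\omega^n$, and put $z=sh+tb$. Up to terms of order four in $(s,t)$,
\[
\det(1+z)=e^{sc+tc_B}\big(1-\tfrac12\operatorname{tr}z^2+\tfrac13\operatorname{tr}z^3\big).
\]
To the same order, therefore,
\[
\log\frac{(L+sH+tB)^n}{L^n}=sc+tc_B-\tfrac12\langle\operatorname{tr}z^2\rangle+\tfrac13\langle\operatorname{tr}z^3\rangle .
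\]
Applying $\partial_s\partial_t^2$ at the origin gives $\sigma''(0)=2\langle\operatorname{tr}(hb^2)\rangle$. The eigenvalues of $h$ lie in $(0,c]$, so the smallest is at least $c^{1-n}\det h$. Also $\operatorname{tr}b^2\ge c_B^2/n$. As $\langle\det h\rangle=H^n/L^n$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We must show $(3)\Rightarrow(0)$. By Propositions \ref{dec} and \ref{conv}(a), $\J^H$ is the integral of a nonnegative function. Suppose that $\J^H=0<\J^L$ on some test configuration, and let $D$ be the first nonzero vertex of its path. Then
\begin{equation}\label{flat}
\Phi_H(L-tD)=0
\end{equation}
for $0\le t\le1$. The left side is a polynomial, so this holds for all $t$.

The class $A=L-\frac12D=\frac12(L+(L-D))$ is semiample and big. Let $Y\to X'$ be its ample model. Every curve contracted by this morphism is $L$-trivial, so $X'$ maps to $X$. Thus $H$ and $D\sim_\Q2(L-A)$ define $\Q$-line bundles on $X'$.

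By \eqref{flat}, $nH\cdot A^{n-1}/A^n=c$. Hence the function $\Phi_H$ is the same for $(X',A)$ as for $(X,L)$. If $D'$ is admissible for $(X',A)$, then $\frac12D+D'$ is admissible for $(X,L)$, and so $\Phi_H(A-D')\ge0$. By Remark \ref{slope}, $(X',A)$ is $\mathrm J^H$-nef.

Apply Proposition \ref{conv}(b) to $(X',A)$ with $B=D$. By \eqref{flat} the function $\sigma$ is constant. Since $H^n>0$, we get $D\cdot A^{n-1}=0$. This contradicts Lemma \ref{drop}.
\end{proof}

\begin{rem}\label{sharpA}
Let $F$ be a fibre of a fibration of $X$ over a smooth curve, and put $H=L-F/c_F$. Then $c_H=n-1$, and $(X,L)$ is $\mathrm J^H$-semistable by Theorem \ref{C}. It is not $\mathrm J^H$-stable, because $F^2=0$ gives $\Phi_H(L-tF)=0$. On $\PP^1\times\PP^1$ this $H$ is nef and not big. On $\PP_{\PP^1}(\OO\oplus\OO(1)^{n-1})$, with tautological class $\xi$ and $L=\xi+F$, we get $H=\xi-\frac{n-1}nF$, which is big for $n\ge3$.
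\end{rem}

\section{Slope Stability versus Stability}\label{counter}

We perturb the last example of Remark \ref{sharpA}, replacing $F$ by a nef class whose square is small but not zero.

\subsection{The varieties}
Fix $n\ge3$. For a large integer $k$ put
\[
d=k^{2n-3},\qquad\epsilon=1/d,\qquad\rho=k^{-2},\qquad\beta=\tbinom n2\epsilon .
\]
Then
\begin{equation}\label{scales}
\rho^{n-2}=k\epsilon,\qquad\rho^{n-1}=\epsilon/k,\qquad\epsilon\le\rho/k .
\end{equation}
All constants implied by $O(\cdot)$ depend only on $n$.

On $\PP^2$, with coordinates $x,y,z$, let $\mathcal E$ be the cokernel of
\[
(z^d,x^{d+1},y^{d+1},0,\dots,0):\OO(-d)\longrightarrow\mathcal V=\OO\oplus\OO(1)^{\oplus(n-1)} .
\]
It is a globally generated vector bundle of rank $n-1$. Let $X=\PP(\mathcal E)$ be the bundle of its rank one quotients. Write $\xi$ for the tautological class, $\ell$ for the pullback of a line, and $m=\xi-\ell$. The classes $\xi,\ell$ are base point free, and $L=\xi+\ell$ is ample.

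\emph{We divide all top intersection numbers on $X$ and its models by $d$.} This affects none of the stability conditions. The Segre series of $\mathcal E$ is $(1+d\ell)/(1-\ell)^{n-1}$, so
\[
\ell^3=0,\quad\xi^{n-2}\ell^2=\epsilon,\quad\xi^{n-1}\ell=1+(n-1)\epsilon,\quad\xi^n=n-1+\beta .
\]
Thus $V=2n-1+O(\epsilon)$. We also set
\[
A=\ell\cdot L^{n-1}=1+2(n-1)\epsilon,\qquad\lambda=\frac V{nA}=2-\frac1n+O(\epsilon).
\]

The summands of $\mathcal V$ give a section $u_0$ of $\xi$ and sections $u_1,\dots,u_{n-1}$ of $m$. The equation of $X$ in $\PP(\mathcal V)$ is $z^du_0+x^{d+1}u_1+y^{d+1}u_2=0$. So the ideal $I=(u_1,\dots,u_{n-1})$ defines a complete intersection with cycle $d\,\Gamma$, where $\Gamma$ is a section over the line $z=0$. We have $\deg\xi|_\Gamma=0$ and $\deg\ell|_\Gamma=1$. All models below dominate the blow-up of $I$, and $N$ denotes the exceptional divisor cut out by $I$.

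\begin{lem}\label{geom}
\begin{itemize}
\item[(a)] An effective $\Q$-divisor on $X$ has class $a\xi+b\ell$ with $a\ge0$ and $a+b\ge0$. If $b<0$, its pullback is at least $|b|N$.
\item[(b)] For rational $0\le q\le1$, the class $R_q=\xi-q(\ell+N)$ is semiample. For every divisor class $\alpha$ on $X$,
\[
\alpha\cdot R_q^{n-1}=\alpha\cdot(\xi-q\ell)^{n-1}-q^{n-1}\deg\alpha|_\Gamma,\qquad R_q^n=(\xi-q\ell)^n+q^n .
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) We may take $a,b$ integral. Restriction to a general fibre gives $a\ge0$. The kernel of $\operatorname{Sym}^a\mathcal V\to\operatorname{Sym}^a\mathcal E$ is a sum of line bundles on $\PP^2$, so none of its twists has $H^1$. Hence every section of $a\xi+b\ell$ is a polynomial in $x,y,z,u_0,\dots,u_{n-1}$. A monomial of degree $i\le a$ in $u_1,\dots,u_{n-1}$ has degree $i+b$ in $x,y,z$. Thus $-b\le i\le a$, which gives both claims.

(b) We have $R_q=(1-q)\xi+q(m-N)$, and $m-N$ is the pullback of the hyperplane class of $\PP^{n-2}$. This gives semiampleness and $(m-N)^{n-1}=0$. Since $N$ maps to a curve, any product of $N$ with two classes from $X$ vanishes. Expanding $\alpha\cdot(m-N)^{n-1}=0$ and $(m-N)^n=0$, we find $\alpha\cdot(-N)^{n-1}=-\deg\alpha|_\Gamma$ and $(-N)^n=1-n$. The formulas follow.
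\end{proof}

For rational $0<\theta<1$ define
\[
H=L-(1+\eta)\lambda\ell,\qquad\eta=(n-1)(\lambda-\theta)\epsilon .
\]
Since $c_{\lambda\ell}=1$, we have $c=n-1-\eta$. For large $k$, the class $H$ is a positive combination of $\xi$ and $m$. So it is big and negative on $\Gamma$, and its stable base locus is $\Gamma$. Moreover,
\begin{equation}\label{amp}
cL-\kappa H=(n-1-\eta-\kappa)L+\kappa(1+\eta)\lambda\ell
\end{equation}
is ample whenever $0\le\kappa<n-1-\eta$.

Put $\Psi=\Phi_{L-\lambda\ell}$, so that $\Phi_H=\Psi-\eta\Phi_{\lambda\ell}$. For any divisor $D$ write
\[
P_t=L-tD,\qquad v(t)=P_t^n,\qquad\mu(t)=\ell\cdot P_t^{n-1}/A .
\]
Then
\begin{equation}\label{vm}
\Psi(P_t)=v-tv'-V\mu,\qquad\Phi_{\lambda\ell}(P_t)=V\mu-v .
\end{equation}
For $D=\ell$ we have $v=V-nAt+\beta t^2$ and $V\mu=V-2\lambda\beta t$. Hence, for $0\le t\le2$,
\begin{equation}\label{line}
\Psi(L-t\ell)=\beta t(2\lambda-t),\qquad\Phi_H(L-t\ell)=\beta t(2\theta-t)+O(\epsilon^2t).
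\end{equation}

\subsection{Destabilizing test configurations}

\begin{prop}\label{one}
Let $\theta=\frac16$ and $k\gg0$. Then $(X,L)$ is $\mathrm J^H$-nef and $S_H(\ell)<0$.
\end{prop}

\begin{proof}
By \eqref{line}, $S_H(\ell)=\beta(\theta-\frac13)+O(\epsilon^2)<0$. By \eqref{amp}, condition (3) holds for $p\le n-2$. For divisors, put $\gamma=(cL-(n-1)H)\cdot L^{n-2}$. Differentiating \eqref{line} at $t=0$ gives $n\gamma\cdot\ell=2\theta\beta+O(\epsilon^2)>0$. Since $m=L-2\ell$, also $\gamma\cdot m=cV/n-2\gamma\cdot\ell>0$. By Lemma \ref{geom}(a), every effective class is a nonnegative combination of $\ell$ and $m$.
\end{proof}

\begin{prop}\label{two}
Let $\theta=\frac13+\rho$ and $k\gg0$. Then $(X,L)$ is $\mathrm J^H$-unstable.
\end{prop}

\begin{proof}
Let $T=1+6\rho$ and $D(t)=t\ell+\max\{t-1,0\}N$ for $0\le t\le T$. Since $L-D(1+q)=R_q$, this is a convex path. By Lemma \ref{geom}(b),
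\[
\Phi_H(R_q)=\Phi_H(L-(1+q)\ell)+O(q^{n-1}).
\]
By Proposition \ref{dec} and \eqref{line}, the associated test configuration has
\[
V\J^H=\beta T^2\Big(\theta-\frac T3\Big)+O(\epsilon^2+\rho^n)=-\beta\rho T^2+O(\epsilon\rho/k),
\]
where we used \eqref{scales}. This is negative for large $k$.
\end{proof}

\subsection{Slope semistability}

\begin{prop}\label{three}
Let $\theta=\frac13+\rho$ and $k\gg0$. Then $S_H(D)\ge0$ for every admissible divisor $D$ on every model.
\end{prop}

\begin{proof}
We repeatedly use that all norms on the space of polynomials of degree at most $n$ are equivalent.

\emph{Step 1: a comparison.} Let $Q=L-u\ell$ with $0\le u\le1$, let $P$ be nef, and put $\nu=\ell\cdot P^{n-1}/\ell\cdot Q^{n-1}$. Theorem \ref{D} gives $n(Q-P)\cdot P^{n-1}\ge\nu(Q^n-P^n)$. Since
\[
\Psi(P)=n(Q-P)\cdot P^{n-1}+n(u-\lambda)\,\ell\cdot P^{n-1}+P^n,
\]
we obtain
\begin{equation}\label{comp}
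\Psi(P)\ge\nu\Psi(Q)+(1-\nu)P^n .
\end{equation}

\emph{Step 2: linearization.} Put $S=\int_0^1\Psi(P_t)\,dt$. On $[0,1]$ we have $v(t)\ge(1-t)^nV$ and $\mu(t)\le1$. So \eqref{comp} with $Q=L$ gives
\[
\Psi(P_t)\ge V(1-t)^n(1-\mu(t))\ge0 .
\]
Hence all coefficients of the polynomials $\Psi(P_t)$ and $1-\mu(t)$ are $O(S)$. By \eqref{vm} the same holds for $v-tv'-V$, and so for the coefficients of $t^j$ in $v$ with $j\ge2$. Thus $\Phi_{\lambda\ell}(P_t)=nt\,D\cdot L^{n-1}+O(S)$, and
\begin{equation}\label{lin}
S_H(D)=(1+O(\epsilon))S-\beta(\lambda-\theta)\,D\cdot L^{n-1}.
\end{equation}

Assume from now on that $S_H(D)<0$. Then $0<D\cdot L^{n-1}\le V$ and $S=O(\epsilon\,D\cdot L^{n-1})$. In particular $\mu(t)=1+O(\epsilon)$. Let $a\xi+b\ell$ be the class of $\pi_*D$. By Lemma \ref{geom}(a),
\[
0\le a\le a(A-\epsilon)+b\epsilon=\ell\cdot D\cdot L^{n-2}=-\frac{A\mu'(0)}{n-1}=O(S).
\]
Since $D\cdot L^{n-1}=a(V-A)+bA$, it follows that $b>0$ and $D\cdot L^{n-1}=b(1+O(\epsilon))$. For large $k$, \eqref{lin} and \eqref{scales} now give
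\begin{equation}\label{up}
S<\beta b\Big(\lambda-\frac13-\frac{3\rho}4\Big).
\end{equation}

\emph{Step 3: a lower bound.} Choose an effective $G\sim_\Q P_1$ with no $\pi$-exceptional component. Then $E=\pi^*\pi_*G-G$ is effective, and
\[
P_1\equiv(1-a)\xi+(1-b)\ell-E .
\]
Put $b'=\min\{b,1\}$ and $Q_t=L-tb'\ell$. The class $Q_t-P_t\equiv t(a\xi+(b-b')\ell+E)$ is effective. Hence $\nu(t)=\ell\cdot P_t^{n-1}/\ell\cdot Q_t^{n-1}$ satisfies $\mu(t)\le\nu(t)\le1$. By \eqref{line}, $\Psi(Q_t)\ge0$ and $\int_0^1\Psi(Q_t)\,dt=\beta b'(\lambda-b'/3)$. Integrating \eqref{comp}, we get for large $k$
\begin{equation}\label{low}
S\ge\beta b'\Big(\lambda-\frac13-\frac\rho4\Big)+\frac VA\int_0^1(1-t)^nw(t)\,dt,
\end{equation}
where $w(t)=\ell\cdot(Q_t^{n-1}-P_t^{n-1})\ge0$. If $b\le1$, this contradicts \eqref{up}.

\emph{Step 4: the case $b=1+q$ with $q>0$.} Apply Lemma \ref{geom}(a) to $\pi_*G$. It gives $q\le1$ and $G+E\ge qN$. As $N$ is exceptional, $E\ge qN$. So $R_q-P_1$ is an effective class, and Lemma \ref{geom}(b) yields
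\[
w(1)\ge\ell\cdot(\xi^{n-1}-R_q^{n-1})\ge q^{n-1}.
\]
The last term of \eqref{low} is therefore at least $\delta_nq^{n-1}$, where $\delta_n>0$ depends only on $n$. Comparing \eqref{low} with \eqref{up} and using $\lambda<2$, we find
\[
\tfrac12\beta\rho+\delta_nq^{n-1}<2\beta q .
\]
This forces both $q>\rho/4$ and $q^{n-2}=O(\epsilon)$. Since $\rho^{n-2}=k\epsilon$, that is impossible for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix $k$ so large that the three propositions hold and $\kappa<n-1-\eta$ for both values of $\theta$. For $\theta=\frac16$, the pair is J-nef and slope unstable along the smooth divisor $\ell$. For $\theta=\frac13+\rho$, it is J-unstable, and it is slope semistable by Proposition \ref{three} and Remark \ref{slope}. Let $H_1,H_2$ be the two corresponding classes $H+\delta L$. For small $\delta>0$, the instabilities and the properties in (c) persist, while J-nefness and slope semistability become uniform.
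\end{proof}

\begin{ex}[The canonical class]\label{can}
Let $X_0\subset\PP^4$ be a smooth hypersurface of degree $7$ and let $h=\OO(3)$. Let $X$ be the blow-up of the disjoint smooth base curves of two general pencils in $|h|$, with exceptional divisors $E_1,E_2$. Put $F_i=h-E_i$ and $F=F_1+F_2$. Then $L=h+F$ is ample, and
\[
H=3K_X=2h+3(E_1+E_2)=8h-3F
\]
is big.

We have $F_i^2=0$, and $E_1E_2=0$ gives $hF=h^2+F_1F_2$. Divide intersection numbers by $h^3$, so that $h^3=h^2F_i=hF_1F_2=1$. Then $L^3=13$, $c=114/13$, $L^2=3h^2+4F_1F_2$, and
\[
13(cL-H)=10h+153F,\qquad13(cL-2H)\cdot L=4h^2+482F_1F_2 .
\]
Since $h,F_1,F_2$ are nef, $(X,L)$ is uniformly $\mathrm J^{K_X}$-positive. On the other hand, $L-F=h$ is semiample and $13\Phi_H(L-tF)=24t-60t^2$. So $S_H(F)=-8/13$, and $(X,L)$ is slope $\mathrm J^{K_X}$-unstable.
\end{ex}

\end{document}
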